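\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\calclayout

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\hcap}{\operatorname{hcap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\sqrt{-1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Three phases of multiple SLE]{A direct proof of the three phases of multiple SLE driven by Dyson's Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katori and Koshida proved that, for $\kappa\in(0,8]$, the multiple Loewner equation driven by Dyson's Brownian motions of parameter $8/\kappa$ generates continuous curves that tend to infinity and have the same three phases as a single SLE. Their proof goes through flow lines of the Gaussian free field. We give a direct proof of the whole theorem in which the only input from SLE theory is the case of one curve. Continuity and the phases follow from Girsanov's theorem on short time intervals. Transience follows from one It\^o computation, scaling and a zero-one law.
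\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
The Schramm--Loewner evolution SLE$(\kappa)$ \cite{Sch00} is the chordal Loewner chain in the upper half plane $\bH$ driven by $\sqrt{\kappa}$ times a Brownian motion. It is generated by a continuous curve tending to infinity, which is simple for $\kappa\le4$, touches itself and $\bR$ for $4<\kappa<8$, and fills space for $\kappa\ge8$ \cite{RS05,LSW04}.

Several curves can be grown at once by the multiple Loewner equation \cite{Car03,BBK05}
\begin{equation}\label{eq:Loewner}
\frac{d}{dt}g_t(z)=\sum_{i=1}^N\frac{2}{g_t(z)-X^{(i)}_t},\qquad g_0(z)=z .
\end{equation}
Katori and Koshida \cite{KK21} established the analogous trichotomy for \eqref{eq:Loewner} driven by Dyson's Brownian motions. They start from $N$ flow lines of a Gaussian free field (GFF), using the coupling theory of \cite{Dub09,MS16} and the transience of SLE$(\kappa,\underline{\rho})$ proved in \cite{MS16}. They then construct a common time for these curves and identify the driving processes.

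For $\kappa\le4$, simultaneous growth has also been studied by weighting independent SLEs with explicit martingales \cite{HL21,HWY23,HPW25}. The transience statement in \cite{HPW25} again rests on \cite{MS16}. A direct proof of transience is given in \cite{AHP26}, for the radial model with $\kappa\le8/3$. We know of no earlier proof of the theorem of \cite{KK21} in its full range that avoids the GFF. The purpose of this paper is to give a short one.

\subsection{Problem setting}
Fix $N\ge1$ and $\kappa\in(0,8]$, and let $\bW=\{\bm x\in\bR^N:x_1<\dots<x_N\}$. We write $\bP_{\bm x}$ for the law of the solution $\bm X=(X^{(1)},\dots,X^{(N)})$ of
\begin{equation}\label{eq:Dyson}
dX^{(i)}_t=\sqrt{\kappa}\,dB^{(i)}_t+\sum_{j\ne i}\frac{4\,dt}{X^{(i)}_t-X^{(j)}_t},\qquad \bm X_0=\bm x,
\end{equation}
where the $B^{(i)}$ are independent standard Brownian motions. Up to a linear time change, this is Dyson's model of parameter $8/\kappa\ge1$.

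For $z\in\bC$, let $\tau_z$ be the lifetime of the solution of \eqref{eq:Loewner}. Set
\[
K_t=\{z\in\bH:\tau_z\le t\},\qquad K_\infty=\bigcup_{t\ge0}K_t,\qquad \bH_t=\bH\setminus K_t .
\]
Then $g_t$ maps $\bH_t$ conformally onto $\bH$, and we denote its inverse by $f_t$. The open disk with centre $z$ and radius $r$ is $D(z,r)$. A \emph{half-disk at} $y\in\bR$ is a set $\bH\cap D(y,r)$ with $r>0$.

\begin{thm}[Katori--Koshida]\label{thm:main}
For $\bm x\in\bW$, the following holds $\bP_{\bm x}$-almost surely. For each $i$, the limit $\eta^{(i)}(t)=\lim_{\varepsilon\downarrow0}f_t(X^{(i)}_t+\ii\varepsilon)$ exists for all $t\ge0$, is continuous in $t$, and satisfies $|\eta^{(i)}(t)|\to\infty$ as $t\to\infty$. For all $t$, the domain $\bH_t$ is the unbounded component of $\bH\setminus\bigcup_i\eta^{(i)}[0,t]$. Moreover:
\begin{enumerate}
\item If $\kappa\in(0,4]$, the curves are simple and pairwise disjoint, and $\eta^{(i)}(0,\infty)\subset\bH$.
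\item If $\kappa\in(4,8]$, each curve intersects itself and returns to $\bR$, and $\eta^{(i)}$ meets $\eta^{(i+1)}$ for each $i<N$.
\item If $\kappa=8$, the curves are space-filling: $\bigcup_i\eta^{(i)}[0,\infty)=\ol{\bH}$, and each $\eta^{(i)}[s,t]$ with $s<t$ has interior points.
\end{enumerate}
\end{thm}

\begin{rem}
The assertions that the curves generate the hulls and that neighbours meet appear in \cite{KK21} as remarks following the theorem. We include them because they take only a few lines.
\end{rem}

\subsection{Strategy}
As noted in \cite{KK21}, comparison with single SLEs by absolute continuity works only while the curves are apart, and for $\kappa>4$ they do not stay apart. However, the \emph{driving points} never collide. If we apply $g_s$ and restart the equation at time $s$, the new hulls are disjoint for a while, whatever the old ones have done. The comparison can therefore be repeated indefinitely. This is Step 1. It gives no information about $t\to\infty$, which is the subject of Step 2.

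\subsubsection*{Step 1: finite times}
\begin{prop}\label{prop:finite}
For $\bm x\in\bW$, the following holds $\bP_{\bm x}$-almost surely, for all $t\geq0$ and all $i$.
\begin{enumerate}
\item[(a)] The map $f_t$ extends continuously to $\ol{\bH}$. The point $\eta^{(i)}(t)=f_t(X^{(i)}_t)$ depends continuously on $t$ and lies in $\ol{K_\infty\setminus K_t}$.
\item[(b)] The domain $\bH_t$ is the unbounded component of $\bH\setminus\bigcup_j\eta^{(j)}[0,t]$. If $i<N$, then
\[
f_t\big([X^{(i)}_t,X^{(i+1)}_t]\big)\subset[x_i,x_{i+1}]\cup\eta^{(i)}[0,t]\cup\eta^{(i+1)}[0,t].
\]
\item[(c)] If $\kappa\le4$, assertion (1) of Theorem~\ref{thm:main} holds.
\item[(d)] If $\kappa>4$ and $t>0$, then $\eta^{(i)}[0,t]$ has a double point and meets $\bR\setminus\{x_i\}$, and $K_t$ contains a half-disk at $x_i$.
\item[(e)] If $\kappa=8$, then $K_t\subset\bigcup_j\eta^{(j)}[0,t]$, and $\eta^{(i)}[s,t]$ has interior points for $s<t$.
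\item[(f)] There is a rational $q>0$ such that $\eta^{(1)}(q),\dots,\eta^{(N)}(q)\in\bH$.
\end{enumerate}
\end{prop}

\subsubsection*{Step 2: infinite time}
The \emph{limit set} of the chain is the closed set
\[
L=\bigcap_{t\ge0}\ol{K_\infty\setminus K_t}\subset\ol{\bH}.
\]
It consists of the points near which the hulls never stop growing.

\begin{prop}\label{prop:infinite}
For $\bm x\in\bW$, we have $L=\emptyset$ $\bP_{\bm x}$-almost surely. If $\kappa>4$, then almost surely every bounded subset of $\bH$ is contained in some $K_t$.
\end{prop}

We first show that $L$ almost surely misses a given real point. By steering the driving points, we deduce that it misses a given compact set of real points with positive probability. Scaling and a zero-one law then give $L=\emptyset$. The two propositions imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a), any finite limit point of $\eta^{(i)}(t)$ as $t\to\infty$ lies in $L=\emptyset$. Hence $|\eta^{(i)}(t)|\to\infty$. For $\kappa=8$, the union of the curves is therefore closed, and by (e) it contains $K_\infty=\bH$.

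For $\kappa>4$, choose $t$ so large that $\ol{\bH_t}$ misses $[x_i,x_{i+1}]$. By (b), the connected set $f_t([X^{(i)}_t,X^{(i+1)}_t])$ is covered by the compact sets $\eta^{(i)}[0,t]$ and $\eta^{(i+1)}[0,t]$. It meets both, so they intersect. The remaining assertions are in Proposition~\ref{prop:finite}.
\end{proof}

Several ideas used below are borrowed. Mapping out one hull at a time, with the resulting change of capacity, is a standard device \cite{LSW03,Dub07,Gra07}. The radial form of our time change is \cite[Lemma~3.2]{HL21}, and Cauchy's formula is used in \cite{AHP24,AHP26} to justify its regularity. The product of gaps in Lemma~\ref{lem:point} is closely related to the martingale behind the GFF coupling in \cite{KK21}. Andraus, Hufnagel, Ma{\l}ecki and Margarint \cite{AHMM26} used this product to show that a real point has finite lifetime exactly when $\kappa>4$, and we repeat that short computation. Deducing transience from a boundary point and scaling follows Rohde and Schramm \cite[Section~7]{RS05}. For $N\ge2$ the chain started in $\bW$ is not scale invariant. The steering argument and the zero-one law are what we add to overcome this.

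\subsection*{Organization}
Section~\ref{sect:prelim} states the results we quote and proves an elementary bound on the flow. Proposition~\ref{prop:finite} is proved in Section~\ref{sect:local}, and Proposition~\ref{prop:infinite} in Section~\ref{sect:limit}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Complex analysis}
A \emph{hull} is a bounded, relatively closed set $A\subset\bH$ such that $\bH\setminus A$ is a simply connected domain. Let $g_A:\bH\setminus A\to\bH$ be the conformal map with $g_A(z)=z+\hcap(A)/z+O(|z|^{-2})$ at infinity. We use the following facts from \cite[Section~3.4]{Law05}. For hulls $A\subset A'$, we have $\hcap(A')=\hcap(A)+\hcap(g_A(A'\setminus A))$. If $A\subset D(x,r)$ with $x\in\bR$, then $g_A$ extends by reflection to $\{|z-x|>r\}$, and
\begin{gather}
\hcap(A)\le r^2,\qquad |g_A(z)-z|\le3r,\label{eq:hull1}\\
\Big|g_A(z)-z-\frac{\hcap(A)}{z-x}\Big|\le\frac{Cr\hcap(A)}{|z-x|^2}\qquad\text{for }|z-x|\ge2r,\label{eq:hull2}
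\end{gather}
where $C$ is universal.

\subsection{The multiple Loewner flow}
In this subsection $\bm X$ is any continuous path in $\bR^N$.

\begin{lem}\label{lem:move}
Suppose that $t\le\rho^2$ and $|X^{(i)}_s-x_i|\le\rho$ for all $i$ and $s\le t$. Solve \eqref{eq:Loewner} forward from time $0$, or backward from time $t$, starting at any point of $\bC$. While it exists in $[0,t]$, the solution stays within distance $6N\rho$ of its starting point. It exists on all of $[0,t]$ if the starting point is outside $\bigcup_iD(x_i,6N\rho)$.
\end{lem}

\begin{proof}
Outside $E=\bigcup_iD(x_i,2\rho)$ the speed is at most $2N/\rho$, so the part of the trajectory outside $E$ has length at most $2N\rho$. The projection of $E$ on any line has measure at most $4N\rho$. Projecting the trajectory on the direction of its displacement gives the first claim. Since $2N\rho+2\rho<6N\rho$, a trajectory as in the second claim never reaches $E$.
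\end{proof}

In particular, $g_t(z)-z$ is bounded on $\bH_t$ for each $t$.

The chain \emph{restarted at time $s$} is the one driven by $(\bm X_{s+t})_{t\ge0}$, and we mark its objects with a hat. Thus $f_{s+t}=f_s\circ\hat f_t$ and $K_{s+t}\setminus K_s=f_s(\hat K_t)$. By Lemma~\ref{lem:move} and uniform continuity, for $s$ in a bounded interval we have
\begin{equation}\label{eq:omega}
|\hat g_h(z)-z|\le\omega(h),\qquad \hat K_h\subset\bigcup_iD\big(X^{(i)}_s,\omega(h)\big),
\end{equation}
where $\omega$ does not depend on $s$ or $z$, and $\omega(h)\to0$ as $h\to0$. Consequently, a forward or backward solution that ceases to exist at a finite time $T$ converges there to one of the points $X^{(i)}_T$.

\subsection{Single SLE}
The next theorem is all that we take from SLE theory.

\begin{thm}[\cite{RS05,LSW04}]\label{thm:single}
Let $\kappa\in(0,8]$, and let $k_s:\bH\setminus A_s\to\bH$ be the ordinary Loewner chain driven by $\xi_s=x+\sqrt{\kappa}B_s$. Almost surely, for all $s>0$:
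\begin{enumerate}
\item[(S1)] The map $k_s^{-1}$ extends continuously to $\ol{\bH}$, the points $\gamma(s)=k_s^{-1}(\xi_s)$ form a continuous curve from $x$, and $\bH\setminus A_s$ is the unbounded component of $\bH\setminus\gamma[0,s]$.
\item[(S2)] If $\kappa\le4$, then $\gamma$ is simple and $\gamma(s)\in\bH$.
\item[(S3)] If $\kappa>4$, then $\gamma[0,s]$ has a double point and meets $\bR\setminus\{x\}$, and $A_s$ contains a half-disk at $x$.
\item[(S4)] If $\kappa=8$, then $A_s\subset\gamma[0,s]$.
\end{enumerate}
\end{thm}

The extension in (S1) comes from Carath\'eodory's theorem. For $\kappa<8$, the half-disk in (S3) is \cite[Lemma~7.3]{RS05}. For $\kappa=8$, (S3) and (S4) express that SLE$(8)$ is a transient space-filling curve. By scaling, the properties in (S3) hold for every $s>0$ once they hold for some finite random $s$.

\subsection{Dyson's Brownian motions}
For every $\bm x\in\ol{\bW}$, including $\bm x=\bm 0$, the system \eqref{eq:Dyson} has a unique strong solution, and $\bm X_t\in\bW$ for all $t>0$ \cite{CL97}, \cite[Proposition~4.3.5]{AGZ10}. The solution is strong Markov. We need three standard consequences.

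\begin{enumerate}
\item[(D1)] Under $\bP_{\bm x}$ and for $c>0$, the process $(c\bm X_{t/c^2})_{t\geq0}$ has law $\bP_{c\bm x}$. Its limit set is $cL$.
\item[(D2)] Almost surely $|\bm X_t|\le t^{1/2+o(1)}$ as $t\to\infty$. Indeed, $|\bm X|/\sqrt{\kappa}$ is a Bessel process of dimension $N+4N(N-1)/\kappa$, by It\^o's formula.
\item[(D3)] Let $\bm x\in\bW$ and $T>0$. The law of $\bm X_T$ is equivalent to Lebesgue measure on $\bW$. Moreover, let $\bm\lambda:[0,T]\to\bW$ be a continuous path from $\bm x$, and let $G$ be a Borel set that meets every neighbourhood of $\bm\lambda_T$ in positive measure. Then, for all $\varepsilon>0$,
\[
\bP_{\bm x}\Big(\sup_{t\le T}|\bm X_t-\bm\lambda_t|<\varepsilon,\ \bm X_T\in G\Big)>0 .
\]
\end{enumerate}
To see (D3), note that the drift in \eqref{eq:Dyson} is locally bounded in $\bW$. By Girsanov's theorem, the law of $(\bm X_t)_{t\le T}$ is equivalent to that of $\bm x+\sqrt{\kappa}\bm B$ restricted to paths staying in $\bW$. Both claims follow, since Brownian bridges have full support.

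\section{Localization to a single SLE}\label{sect:local}

Fix $\bm x\in\bW$. Let $10r$ be the smallest gap between its coordinates, with $r=1$ if $N=1$. Put $\rho=r/(6N)$ and
\[
\sigma=\rho^2\wedge\inf\Big\{t:\max_j|X^{(j)}_t-x_j|=\rho\Big\}.
\]
For $t\le\sigma$, Lemma~\ref{lem:move} shows that $g_t$ moves points by at most $r$, and that $K_t$ is the union of the $N$ separated hulls $K^{(j)}_t=K_t\cap D(x_j,r)$. We fix $i$ and set
\[
k_t=g_{K^{(i)}_t},\qquad a_t=\tfrac12\hcap\big(K^{(i)}_t\big),\qquad \psi_t=k_t\circ f_t,\qquad t\le\sigma .
\]

\subsection{Isolating one hull}
If $w\in\bH\cap D(x_i,7r)$, then $f_t(w)$ lies in $D(x_i,8r)$, where $\bH_t$ coincides with $\bH\setminus K^{(i)}_t$. Hence $\operatorname{Im}\psi_t(w)\to0$ as $w$ approaches $\bR$. By reflection, $\psi_t$ extends to a univalent function on $D(x_i,7r)$ that is real on $\bR$. By \eqref{eq:hull1} we have $|\psi_t(w)-w|\le4r$, so $|\psi_t'|\le2$ on $D(x_i,3r)$.

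Let $\Gamma=\partial D(x_i,4r)$. Near $\Gamma$, the map $g_t$ is holomorphic and $C^1$ in $t$, and $k_t=\psi_t\circ g_t$. The loop $g_t(\Gamma)$ lies in $D(x_i,7r)$ and winds once around $D(x_i,3r)$. Therefore
\begin{equation}\label{eq:Cauchy}
\psi_t(w)=\frac{1}{2\pi\ii}\oint_\Gamma\frac{k_t(\zeta)g_t'(\zeta)}{g_t(\zeta)-w}\,d\zeta,\qquad w\in D(x_i,3r).
\end{equation}
We define $\xi_t=\psi_t(X^{(i)}_t)$. The following lemma holds for every continuous path $\bm X$ in $\bW$.

\begin{lem}\label{lem:isolate}
The function $\xi$ is continuous on $[0,\sigma]$, and
\begin{equation}\label{eq:single}
dk_t(z)=\frac{2\,da_t}{k_t(z)-\xi_t},\qquad da_t=\psi_t'(X^{(i)}_t)^2\,dt
\end{equation}
for $z\in\Gamma$ and for $z\in\bH\setminus K^{(i)}_t$. Thus, in the strictly increasing clock $a$, the hulls $K^{(i)}_t$ form the ordinary Loewner chain driven by $\xi$.
\end{lem}

\begin{proof}
Let $t<t+h\le\sigma$ with $h$ small. By \eqref{eq:omega}, the set $g_t(K^{(i)}_{t+h}\setminus K^{(i)}_t)$ lies in $D(X^{(i)}_t,\omega(h))$. Applying $\psi_t$, we find that the hull $A=k_t(K^{(i)}_{t+h}\setminus K^{(i)}_t)$ lies in $D(\xi_t,2\omega(h))$. We have $k_{t+h}=g_A\circ k_t$ and $\hcap(A)=2(a_{t+h}-a_t)$. By \eqref{eq:hull1}, $a_t$ and $k_t$ are continuous in $t$. By \eqref{eq:Cauchy}, so are $\psi_t$ and $\xi_t$. Summing \eqref{eq:hull2} over finer and finer partitions gives the first equation in \eqref{eq:single}, in the Stieltjes sense.

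For the second, observe that $\oint_\Gamma k_tg_t'\,d\zeta=\oint_{g_t(\Gamma)}\psi_t\,dw=0$ for all $t$. We take the differential in $t$, integrate by parts in $\zeta$, and substitute $w=g_t(\zeta)$:
\begin{align*}
0&=\oint_\Gamma\big(g_t'\,dk_t-k_t'\,dg_t\big)\,d\zeta
=\oint_{g_t(\Gamma)}\bigg(\frac{2\,da_t}{\psi_t(w)-\xi_t}-\psi_t'(w)\sum_{j=1}^N\frac{2\,dt}{w-X^{(j)}_t}\bigg)dw\\
&=4\pi\ii\,\bigg(\frac{da_t}{\psi_t'(X^{(i)}_t)}-\psi_t'(X^{(i)}_t)\,dt\bigg).
\end{align*}
The last equality holds because $X^{(i)}_t$ is the only pole in $D(x_i,7r)$.
\end{proof}

\subsection{Absolute continuity}
\begin{lem}\label{lem:ac}
Under $\bP_{\bm x}$, almost surely, the chain $(K^{(i)}_t)_{0<t\le\sigma}$ has the properties {\rm(S1)--(S4)}.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:isolate}, the adapted processes $k_t(\zeta)$, $g_t(\zeta)$ and $g_t'(\zeta)$, $\zeta\in\Gamma$, are $C^1$ in $t$. It\^o's formula, applied under the integral \eqref{eq:Cauchy} with $w=X^{(i)}_t$, gives
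\[
d\xi_t=\sqrt{\kappa}\,\psi_t'(X^{(i)}_t)\,dB^{(i)}_t+\theta_t\,dt,\qquad t\le\sigma,
\]
with $\theta$ continuous and adapted. Its value is irrelevant. The martingale part has quadratic variation $\kappa a_t$, by \eqref{eq:single}. Hence, on an enlarged probability space, $\xi_t=\tilde\xi_{a_t}$ with
\[
\tilde\xi_s=x_i+\sqrt{\kappa}\tilde B_s+\int_0^{s\wedge a_\sigma}\tilde\theta_v\,dv,\qquad s\ge0 .
\]
Here $\tilde B$ is a Brownian motion, and $\tilde\theta$ is adapted and continuous on $[0,a_\sigma]$.

Switch off the drift when $\int\tilde\theta_v^2\,dv$ reaches $n$. By Novikov's criterion and Girsanov's theorem, the law of the resulting process is equivalent to that of $x_i+\sqrt{\kappa}\tilde B$. Almost surely this process equals $\tilde\xi$ for large $n$. Thus the law of $\tilde\xi$ is absolutely continuous with respect to that of $x_i+\sqrt{\kappa}\tilde B$, and Theorem~\ref{thm:single} applies.
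\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}
First let $t\le\sigma$. On $\bH\cap D(x_i,7r)$ we have $f_t=k_t^{-1}\circ\psi_t$, which is continuous up to $\bR$ by (S1). At real points outside these $N$ disks, $f_t$ is holomorphic, by Lemma~\ref{lem:move} for the backward flow. So $f_t$ extends continuously to $\ol{\bH}$, and $\eta^{(i)}(t)=k_t^{-1}(\xi_t)$ is the curve generating $K^{(i)}_t$. These $N$ curves lie in the disjoint disks $D(x_i,2r)$.

Next, put $\sigma_0=0$, and let $\sigma_{n+1}-\sigma_n$ be the time $\sigma$ of the chain restarted at $\sigma_n$. On bounded time intervals $\bm X$ is uniformly continuous and its gaps are bounded below, so $\sigma_n\to\infty$. By the strong Markov property, the preceding paragraph applies to each restarted chain. For $0\le t\le\sigma_{n+1}-\sigma_n$, induction on $n$ gives
\begin{equation}\label{eq:glue}
f_{\sigma_n+t}=f_{\sigma_n}\circ\hat f_t\ \text{ on }\ol{\bH},\qquad \eta^{(i)}(\sigma_n+t)=f_{\sigma_n}\big(\hat\eta^{(i)}(t)\big),
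\end{equation}
and all these maps are continuous. Note that $\eta^{(i)}(s)\in\partial\bH_s$, so the curves up to time $t$ avoid $\bH_t$.

(a) Only the last assertion remains. Restart at time $t$. For small $h>0$, the hull $\hat K^{(i)}_h$ is nonempty by Lemma~\ref{lem:isolate}, and lies within $\omega(h)$ of $X^{(i)}_t$. Its image under $f_t$ is contained in $K_\infty\setminus K_t$ and shrinks to $\eta^{(i)}(t)$ as $h\to0$.

(b) Run the flow backward from $w\in\bR$ at time $t$. If it survives until time $0$, it ends at $f_t(w)\in\bR$. Otherwise it reaches some $X^{(j)}_s$ at a time $s\in[0,t]$. In that case, by continuous dependence on the initial point and \eqref{eq:omega}, the position at time $s$ of the backward solution from $w+\ii\varepsilon$ tends to $X^{(j)}_s$ as $\varepsilon\downarrow0$. Hence $f_t(w)=\eta^{(j)}(s)$. So $\partial\bH_t=f_t(\bR)$ is covered by $\bR$ and the curves up to time $t$, which gives the first assertion. The second follows because a backward solution started between $X^{(i)}$ and $X^{(i+1)}$ stays between them.

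(c) By (S2), the new pieces $\hat\eta^{(i)}$ in \eqref{eq:glue} are simple and disjoint, and lie in $\bH$ for $t>0$. The map $f_{\sigma_n}$ sends $\bH$ injectively onto $\bH_{\sigma_n}$, which the earlier pieces avoid.

(d) This is (S3) on $[0,\sigma]$.

(e) The inclusion follows by induction from (S4) and \eqref{eq:glue}. For the interior points, restart at a rational time $q\in(s,t)$. By (S3) and (S4), every initial segment of $\hat\eta^{(i)}$ covers a half-disk, and $f_q$ is an open map on $\bH$.

(f) By (S1), $K^{(i)}_t$ cannot grow while $\eta^{(i)}$ stays in $\bR$, whereas $a$ is strictly increasing. So each open set $\{t\in(0,\sigma):\eta^{(i)}(t)\in\bH\}$ is dense in $(0,\sigma)$. The intersection of these $N$ sets is open and nonempty. \qed

\section{The limit set}\label{sect:limit}

A point $w$ belongs to $L$ if and only if there are $z_n\in K_\infty$ with $z_n\to w$ and $\tau_{z_n}\to\infty$. Let $\hat L$ be the limit set of the chain restarted at time $s$. Since $g_s$ and $f_s$ move points by a bounded amount, we have:
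\begin{enumerate}
\item[(L1)] For $z_n$ as above, the sequence $g_s(z_n)$ is bounded and its limit points lie in $\hat L$. In particular, $g_s(w)\in\hat L$ if $w\in L$ and $\tau_w>s$.
\item[(L2)] $L=\emptyset$ if and only if $\hat L=\emptyset$.
\end{enumerate}

\subsection{One boundary point}
\begin{lem}\label{lem:point}
Let $\bm x\in\bW$ and $y\in\bR\setminus\{x_1,\dots,x_N\}$. Then, $\bP_{\bm x}$-almost surely, some half-disk at $y$ is contained in some $K_t$ if $\kappa>4$, and is disjoint from $K_\infty$ if $\kappa\le4$. In both cases $y\notin L$.
\end{lem}

\begin{proof}
For $t<\tau_y$, put $Z_i=Z_i(t)=g_t(y)-X^{(i)}_t$ and
\[
m_t=\min_i|Z_i|,\qquad \ell_t=\sum_i\log|Z_i|,\qquad u_t=\int_0^t\sum_iZ_i(s)^{-2}\,ds .
\]
By It\^o's formula, $\ell$ has martingale part $-\sqrt{\kappa}\sum_i\int Z_i^{-1}dB^{(i)}$ and drift
\[
2\Big(\sum_i\frac1{Z_i}\Big)^2-\sum_{i\ne j}\frac{4}{Z_i(Z_j-Z_i)}-\frac{\kappa}{2}\sum_i\frac1{Z_i^2}=\Big(2-\frac{\kappa}{2}\Big)\sum_i\frac1{Z_i^2}.
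\]
Here the terms $(i,j)$ and $(j,i)$ of the middle sum add up to $4/(Z_iZ_j)$. Thus, with $\alpha=2-\kappa/2$ and a Brownian motion $\tilde B$,
\begin{equation}\label{eq:ell}
\ell_t=\ell_0+\alpha u_t+\sqrt{\kappa}\tilde B_{u_t}.
\end{equation}
Since $dt\le m_t^2\,du_t\le e^{2\ell_t/N}du_t$, we obtain
\begin{equation}\label{eq:clock}
t\le\int_0^{u_t}\exp\Big(\frac2N\big(\ell_0+\alpha v+\sqrt{\kappa}\tilde B_v\big)\Big)dv,\qquad t<\tau_y .
\end{equation}

\emph{The case $\kappa>4$.} Here $\alpha<0$, so the right side of \eqref{eq:clock} is bounded and $T=\tau_y$ is finite. As $t\uparrow T$, $g_t(y)$ converges to some $X^{(i)}_T$. Restart at $T$. By the strong Markov property and Proposition~\ref{prop:finite}(d), $\hat K_1$ contains $\bH\cap D(X^{(i)}_T,3\delta)$ for some $\delta>0$.

Choose $t<T$ with $|g_t(y)-X^{(i)}_T|<\delta$ and $\omega(T-t)<\delta$. Every $z\in\bH$ close enough to $y$ satisfies $|g_t(z)-X^{(i)}_T|<2\delta$. By \eqref{eq:omega}, either $z\in K_T$ or $g_T(z)\in\hat K_1$. In both cases $z\in K_{T+1}$.

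\emph{The case $\kappa\le4$.} Here $\alpha\ge0$. If $\tau_y$ were finite, $\ell_t$ would tend to $-\infty$ as $t\uparrow\tau_y$, which \eqref{eq:ell} excludes. So $\tau_y=\infty$, and $u_t\to\infty$ by \eqref{eq:clock}. Since $\tilde B_v=o(v)$, \eqref{eq:ell} and \eqref{eq:clock} give
\[
\ell_t=\alpha u_t+o(u_t),\qquad \log t\le\frac{2\alpha}{N}u_t+o(u_t).
\]
By (D2), it follows that $\max_i|Z_i|\le e^{\ell_t/N}+2|\bm X_t|\le e^{\alpha u_t/N+o(u_t)}$. Therefore
\[
m_t\ge e^{\ell_t}\big(\max_i|Z_i|\big)^{1-N}\ge e^{\alpha u_t/N-o(u_t)},
\]
and in particular $c=\inf_{t\geq0}m_te^{u_t}$ is positive.

Let $z\in\bH$ with $|z-y|<c$, and put $\Delta_t=g_t(z)-g_t(y)$. We have $|\Delta_0|<m_0$. Recall that $\operatorname{Re}\frac{2}{1+\zeta}>1$ for $|\zeta|<1$. As long as $|\Delta_t|<m_t$, this gives
\[
\frac{d}{dt}\log|\Delta_t|=-\sum_i\frac1{Z_i^2}\operatorname{Re}\frac{2}{1+\Delta_t/Z_i}\le-\frac{du_t}{dt},
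\]
so that $|\Delta_t|\le|z-y|e^{-u_t}\le c^{-1}|z-y|\,m_t$. As $c^{-1}|z-y|<1$, this bound persists for all $t$ and keeps $g_t(z)$ away from the driving points. Hence $\tau_z=\infty$.
\end{proof}

\subsection{Compact boundary sets}
To pass from points to compact sets, we use a driving path that contracts a compact set towards $N+1$ points.

\begin{lem}\label{lem:compact}
If $\bm x\in\bW$ and $F\subset\bR\setminus\{x_1,\dots,x_N\}$ is compact, then $\bP_{\bm x}(L\cap F=\emptyset)>0$.
\end{lem}

\begin{proof}
For $\bm b\in\bW$, let
\[
V_{\bm b}(w)=\sum_i\frac{2}{w-b_i}-\frac w2 .
\]
On each of the $N+1$ components of $\bR\setminus\{b_1,\dots,b_N\}$, this function decreases from $+\infty$ to $-\infty$, with derivative at most $-1/2$. Its zero set $Y(\bm b)$ thus has one point in each component, and depends continuously on $\bm b$. Since $L$ is closed, Lemma~\ref{lem:point} shows that the sets
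\[
G_\delta=\Big\{\bm b\in\bW:\ \bP_{\bm b}\big(\dist(L,Y(\bm b))>\delta\big)>0\Big\}
\]
increase to $\bW$ as $\delta\downarrow0$. We can therefore fix $\delta>0$ and $\bm b\in\bW$ such that $G_\delta$ meets every neighbourhood of $\bm b$ in positive measure.

Let $\bm\lambda$ move linearly from $\bm x$ to $\bm b$ during $[0,1]$, and set $\bm\lambda_t=\sqrt t\,\bm b$ for $t\ge1$. Consider the flow driven by $\bm\lambda$. The points of $F$ survive until time $1$, because near a driving point the repulsion in \eqref{eq:Loewner} exceeds the bounded speed of $\bm\lambda$. For $y\in F$ and $t\ge1$, the function $w_t=g_t(y)/\sqrt t$ solves
\[
t\,\frac{dw_t}{dt}=V_{\bm b}(w_t).
\]
Hence $y$ survives forever, and $\dist(w_t,Y(\bm b))=O(t^{-1/2})$ uniformly in $y\in F$. Fix $T$ so that this distance is less than $\delta/2$ at time $T$.

Solutions of \eqref{eq:Loewner} depend continuously on the driving path. So whenever $\bm X$ is uniformly close enough to $\bm\lambda$ on $[0,T]$, the points of $F$ survive beyond time $T$, and $g_T(F)/\sqrt T$ lies within distance $\delta$ of $Y(\bm X_T/\sqrt T)$. By (D3), with positive probability this happens and also $\bm X_T/\sqrt T\in G_\delta$. On this event, restart at $T$. By the Markov property, (D1) and the definition of $G_\delta$, the set $\hat L$ misses $g_T(F)$ with positive conditional probability. By (L1), $L$ then misses $F$.
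\end{proof}

\subsection{Proof of Proposition~\ref{prop:infinite}}
We first work under the scale invariant law $\bP_{\bm0}$. The hulls and the set $L$ are defined under this law, and we shall need curves only for the chain restarted at time $1$, when $\bm X_1\in\bW$.

By Proposition~\ref{prop:finite}(f) for that chain, there is a deterministic $T>1$ such that, with positive probability, $\hat\eta^{(i)}(T-1)\in\bH$ for all $i$. On this event, $f_T=f_1\circ\hat f_{T-1}$ has a limit in $\bH$ at each $X^{(i)}_T$. Let $F$ be the set of limit points of $g_T(z)$ as $z\to0$ in $\bH_T$. This set is compact, possibly empty, and determined by $(\bm X_t)_{t\le T}$. It is real because $\operatorname{Im}g_T(z)\le\operatorname{Im}z$, and on our event it contains no $X^{(i)}_T$. If $0\in L$, then by (L1) the limit set of the chain restarted at $T$ meets $F$. The Markov property and Lemma~\ref{lem:compact} now give $\bP_{\bm0}(0\notin L)>0$.

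By (D1), the law of $\dist(0,L)$ under $\bP_{\bm0}$ is invariant under dilations. So this distance is almost surely $0$ or $\infty$, and we conclude that
\[
\bP_{\bm0}(L=\emptyset)=\bP_{\bm0}(0\notin L)>0 .
\]

Next we prove a zero-one law for $p(\bm x)=\bP_{\bm x}(L=\emptyset)$. By (L2), the Markov property and martingale convergence,
\[
p(\bm X_t)=\bP_{\bm0}\big(L=\emptyset\ \big|\ \bm X_s,\ s\le t\big)\longrightarrow\bm1_{\{L=\emptyset\}}\qquad\text{as }t\to\infty,
\]
$\bP_{\bm0}$-almost surely. By (D1), $p(c\bm x)=p(\bm x)$ for $c>0$, and the law of $p(\bm X_t)$ under $\bP_{\bm0}$ is the same for all $t>0$. Thus $p(\bm X_1)$ has the law of $\bm1_{\{L=\emptyset\}}$, and $p(\bm x^*)=1$ for some $\bm x^*\in\bW$. Now use the identity $p(\bm x)=\bE_{\bm x}[p(\bm X_1)]$ together with (D3). At $\bm x=\bm x^*$ it forces $p=1$ almost everywhere on $\bW$. At an arbitrary $\bm x\in\bW$ it then gives $p(\bm x)=1$. This proves the first assertion.

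Finally, let $\kappa>4$ and $\bm x\in\bW$. Almost surely, $L=\emptyset$, and Lemma~\ref{lem:point} holds for the chain restarted at every integer time $t$ and for every rational $y\notin\{X^{(1)}_t,\dots,X^{(N)}_t\}$. Given $R>0$, compactness provides an integer $t$ with $K_\infty\cap D(0,R)\subset K_t$. Suppose that $\bH_t$ meets $D(0,R)$. Then so does $\partial\bH_t=f_t(\bR)$. By continuity, $f_t$ maps a half-disk at some such rational $y$ into $D(0,R)$. This half-disk is disjoint from $\hat K_\infty$, contradicting Lemma~\ref{lem:point}. Hence $\bH\cap D(0,R)\subset K_t$. \qed

\end{document}
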